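\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remarks}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{A counterexample to Tomboulis' interpolation argument
and the critical coupling of his recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Ito and Seiler identified three unproved steps in Tomboulis' argument for
confinement in 4D $SU(2)$ lattice gauge theory. We prove the first step, without
modifying the Migdal-Kadanoff recursion. We show that the other two fail for
$SU(2)$ itself, at every coupling, for admissible interpolation parameters.
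We also prove that Tomboulis' modified recursion, with parameter
$2/b^2\le r<1$, flows to weak coupling for $U(N)$ and $SU(N)$ at large $\beta$.
For $SU(N)$ and $r$ near 1 it has a single critical coupling,
$\beta_c=(1-b^{-2})N^2/(12(1-r))+O(1)$.
\end{abstract}

\section{Introduction}

In 2007 Tomboulis \cite{tomb} proposed a proof that 4D $SU(2)$ lattice gauge
theory confines at every coupling. He bounds partition functions by the
Migdal-Kadanoff (MK) recursion \cite{mk}, modified by a parameter $r<1$, and
interpolates between the bounds to transfer the vortex free energy to a coarse
lattice. After an exchange of comments \cite{IS1,tomb2}, Ito and Seiler
\cite{IS2,IS3} isolated three steps which had not been proved. They noted that the
argument would apply equally to $U(1)$, where the conclusion is false
\cite{Guth,FrSp}, and suspected that $r$ was to blame. On the basis of a Gaussian
example and numerical iteration they predicted that for $r<1$ and large $\beta$
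the $U(N)$ and $SU(N)$ recursions flow to weak coupling.

Kanazawa \cite{Kana} showed by abstract examples that the implicit function
theorem cannot justify the last step. He proved a version of the first step for
small, arbitrarily chosen coarse coefficients, and guessed that $r$ is not needed.
He also obtained the flow to strong coupling for $r=1-b^{-2}$ when the scale
factor $b$ is large depending on $\beta$, and asked whether the critical line ends
at $(r,\beta)=(1,\infty)$ or at a finite $\beta$.

These works leave open whether the disputed steps are true for $SU(2)$, and what
the modified recursion does at fixed $b$. In this note we address both questions.
The results are stated in Section 2 and proved in Sections 3 and 4. They do not
decide whether the theory confines.

\section{The claimed theorem and its status}

We use the following notation.
\begin{enumerate}
\item $b\ge2$ is an integer, $q=b^2$, $r\ge 2/q$ and $s=qr$. The group $G$ is
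$SU(N)$ or $U(N)$, with normalized Haar measure. Its irreducible characters are
$\chi_j$, of dimension $d_j$, and $j=0$ is the trivial one.
\item $f^{(n)}=1+\sum_{j\ne0}d_jc_j(n)\chi_j$, and
$\|c\|=\sum_{j\ne0}d_j^2|c_j|$. The initial function $f^{(0)}$ is proportional to
$\exp[(\beta/N)\,{\rm Re\,tr}\,U]$, with $\beta>0$.
\item For the statements about partition functions, $G=SU(2)$. The lattice
$\Lambda_0$ is a four-dimensional torus of side $L=\ell b^n$, with $\ell\ge4$
even. For $m\le n$, $\Lambda_m$ has side $L/b^m$, and $|\Lambda_m|$ is its number
of plaquettes.
\item $Z_\Lambda(c)=\int\prod_pf(U_p)\,dU$ for the function $f$ with coefficients
$c$. In $Z^-_\Lambda(c)$, $U_p$ is replaced by $-U_p$ on the set $V$ of all
$(12)$-plaquettes with given $x_1,x_2$. A change of variables moves $V$ to any
other $x_1,x_2$. We put $Z^+=(Z+Z^-)/2$.
\end{enumerate}
The recursion of \cite{tomb} is
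\begin{equation}\label{rec}
c_j(n)=\left(\frac{\int [f^{(n-1)}]^q\,\overline{\chi_j}/d_j}
{\int[f^{(n-1)}]^q}\right)^{s},\qquad
F_0(n)=\Big(\int[f^{(n-1)}]^q\Big)^q .
\end{equation}
The MK recursion is the case $r=1$; for it $c_j(n)\to0$ for $j\neq0$
\cite{ito,MS}. For every $r\ge2/q$ we have $c_j(n)\ge0$, $\|c(n)\|<\infty$ and
$F_0(n)>1$, and for $SU(2)$ also $c_{1/2}(n)>0$. If $s$ is an integer, then
$f^{(n)}$ is a convolution power of a positive function, so $f^{(n)}>0$. For other
$s$ we do not assume this.

We take the interpolation in the form used in \cite{IS2}. Put
\begin{gather*}
\Phi_m(\alpha)=\log Z_{\Lambda_m}(\alpha c(m)),\qquad
\Phi^+_m(\alpha)=\log Z^+_{\Lambda_m}(\alpha c(m)),\\
R_m(\alpha)=\frac{Z^-_{\Lambda_m}(\alpha c(m))}{Z_{\Lambda_m}(\alpha c(m))},\quad
B_m=|\Lambda_m|\log F_0(m),\quad h(\alpha,t)=e^{-t(1-\alpha)/\alpha}.
\end{gather*}
The original theory gives $P_0=\Phi_0(1)$, $P_0^+=\Phi_0^+(1)$, $R=R_0(1)$ and
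$\Delta=P_0-P_0^+$. At step $m$, the numbers $\alpha_m(t)$ and $\alpha_m^+(t)$ are
the roots in $(0,1)$ of
\begin{equation}\label{int}
h(\alpha,t)B_m+\Phi_m(\alpha)=P_{m-1},\qquad
h(\alpha,t)B_m+\Phi^+_m(\alpha)=P^+_{m-1},
\end{equation}
respectively. One chooses $t_m,t_m^+>0$ and continues with
\[
\alpha_m=\alpha_m(t_m),\quad\alpha_m^+=\alpha^+_m(t^+_m),\quad
P_m=\Phi_m(\alpha_m),\quad P_m^+=\Phi_m^+(\alpha^+_m).
\]
The matching condition, (5.9) of \cite{tomb}, is
\begin{equation}\label{match}
h(\alpha_m,t_m)=h(\alpha_m^+,t_m^+).
\end{equation}
If it holds up to step $m$, then $P_m-P_m^+=\Delta$. The assertions in question
are the following.

\begin{claim}\label{claim}
(1) Condition \eqref{match} can be met at every step.\\
(2) If it holds for $m<n$ and $c(n)$ is small, there is a $t_*$ with
$\alpha_n(t_*)=\alpha_n^+(t_*)$, and hence $R=R_n(\alpha_n(t_*))$.
\end{claim}

In Appendix C of \cite{tomb}, $t_*$ is sought by continuing a zero of
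\[
\Psi(\lambda,t)=h(\alpha_n(t),t)+\frac{(1-\lambda)\Phi_n^+(\alpha_n^+(t_I))
+\lambda\Phi_n^+(\alpha_n(t))-P^+_{n-1}}{B_n}
\]
from $\lambda=0$ to $\lambda=1$, with $t_I$ fixed. Problems 1, 2 and 3 of
\cite{IS2} concern part (1), part (2) and this continuation, respectively.

\begin{thm}\label{T1}
Let $r=1$, or more generally let $r$ be a positive integer.\\
(1) For all $\beta$, $L$ and $m\le n$ we have $P_{m-1}\le\frac56B_m$. The root
$\alpha_m(t)$ exists for every $t>0$, and $\alpha_m(t)<6t/(1+6t)$.\\
(2) Fix $\beta$ and $t_1,\dots,t_n>0$. For large $L$, \eqref{match} can be solved
for all $m\le n$, with $t_m^+-t_m$ and $\alpha_m^+-\alpha_m$ of order $L^{-4}$.
The numbers $\alpha_m,\alpha_m^+$ and the derivatives $\alpha_m'(t_m)$,
$\alpha_m^{+\prime}(t_m^+)$ have positive lower bounds independent of $L$.
\end{thm}

\begin{thm}\label{T2}
Let $\beta>0$, $2/q\le r\le1$ and $n\ge2$. There is a $\tau>0$ such that for all
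$t_1\in(0,\tau]$, all $t_2,\dots,t_{n-1}>0$ and all sufficiently large $L$:\\
(1) The conclusions of Theorem \ref{T1}(2) hold for $m<n$, and
$\alpha_m,\alpha_m^+\le3/4$.\\
(2) For every $t>0$ both roots at step $n$ exist, and
\[
\alpha_n^+(t)<\alpha_n(t),\qquad R<R_n(\alpha_n(t)).
\]
In particular there is no $t_*$.\\
(3) There is a $\lambda_*<1$, depending on $L$, such that $\Psi(\lambda,t)>0$ for
all $t>0$ and $\lambda_*<\lambda\le1$.
\end{thm}

We say that the recursion flows to \emph{strong coupling} if $\|c(n)\|\to0$, and
to \emph{weak coupling} if $c_j(n)\to1$ for every $j$.

\begin{thm}\label{T3}
Let $2/q\le r<1$ and $\eps=1-r$. There are constants $C,\eps_0>0$, depending only
on $G$ and $b$, with the following properties.\\
(1) For $G=SU(N)$ or $U(N)$ and $\beta\ge C/\eps$, the flow goes to weak coupling.
For $U(1)$ the condition $\beta\ge C\log(2/\eps)$ suffices.\\
(2) For $G=SU(N)$ and $\eps\le\eps_0$ there is a $\beta_c(r)$ such that the flow
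goes to strong coupling for $\beta<\beta_c(r)$ and to weak coupling for
$\beta>\beta_c(r)$. Moreover
\[
\Big|\beta_c(r)-\frac{\kappa}{1-r}\Big|\le C,\qquad
\kappa=\Big(1-\frac1{b^2}\Big)\frac{N^2}{12}.
\]
\end{thm}

\begin{rem}
(1) The parameter $r$ was introduced to keep $\alpha$ away from 1. Theorem
\ref{T1} shows that this happens already for $r=1$, uniformly in $\beta$. This
confirms the guess in \cite{Kana}. It corrects the expectation in \cite{IS2} that
$\alpha$ is close to 1 at large $\beta$.\\
(2) In Theorem \ref{T2} we may take $r=1$, or $r$ near 1 with $\beta<\beta_c(r)$,
and choose $n$ so that $c(n)$ is as small as we like. In \cite{tomb} the $t_m$
range over an arbitrary compact interval of positive numbers, and $t_*$ is
asserted to exist without further conditions on them. That assertion is therefore
false for $SU(2)$.\\
(3) Our $\tau$ depends on $n$. We do not exclude that a different choice of the
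$t_m$ leads to a $t_*$. Section 3.4 shows that the two-sided bounds underlying the
interpolation cannot by themselves supply such a choice.\\
(4) The heat kernel approximation of the MK flow and its perturbative beta
function are old \cite{mk,NT}. The weak coupling regime of the hierarchical
$SU(2)$ model with $r=1$ was treated rigorously in \cite{MS2}. Our use of a
contraction transverse to a marginal direction follows the usual strategy for
hierarchical models, as in \cite{GK}. Here it has to work for non-integer
convolution powers and uniformly as $r\to1$.
\end{rem}

\section{The interpolation revisited}

In this section $G=SU(2)$, and all tori have even side at least 4.

\subsection{Bounds on the partition functions}

We use reflection positivity in the following form \cite{OS}. Take two opposite
hyperplanes which bisect bonds of direction $\mu$, and call the plaquettes they
meet \emph{cut}. Attach a real class function to each plaquette, in such a way
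that the functions on uncut plaquettes are symmetric under the reflection.

\medskip\noindent
{\bf (RP)} \emph{The integral of the product is a multilinear form, with
nonnegative coefficients, in the character coefficients of the cut plaquettes.}
\medskip

Indeed, write each bisected bond variable as a product of two half-bond
variables. Each term of the character expansion on the cut plaquettes is then a
sum of squared moduli of integrals over one half of the torus.

If $\mu=1,2$, we move $V$ into the cut plaquettes. The twist multiplies each term
by $\pm1$, so (RP) holds for $Z+Z^-$ and for $Z-Z^-$. If $\mu=3,4$, then $V$ is
symmetric and uncut, so (RP) holds for $Z^-$ itself. Hence, for $c\ge0$, we have
$0\le Z^-\le Z$, and $Z$ and $Z^+$ are nondecreasing in each $c_j$, as in
\cite{tomb}. In particular
\begin{equation}\label{triv}
0\le\Phi_m^+\le\Phi_m\le\alpha\|c(m)\|\,|\Lambda_m|,\qquad
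\Phi_m-\Phi_m^+\le\log2,
\end{equation}
and the left sides of \eqref{int} increase strictly from 0.

\begin{lem}\label{der}
If $f_\alpha=1+\alpha(f^{(m)}-1)$ is positive, then
\[
\Phi_m'(\alpha)\ge\frac{4\alpha^5c_{1/2}(m)^6}{(1+\alpha\|c(m)\|)^{22}}|\Lambda_m|,
\qquad \Phi_m'(\alpha),\ \Phi_m^{+\prime}(\alpha)\le\frac{|\Lambda_m|}{\alpha}.
\]
\end{lem}

\begin{proof}
The upper bounds follow from $\partial_\alpha\log f_\alpha\le1/\alpha$. For the
lower bound put $x=\alpha c_{1/2}(m)$ and $\chi=\chi_{1/2}$. We differentiate $Z$
with respect to the spin $1/2$ coefficient of a single plaquette $p$. The
derivatives with respect to all other coefficients are nonnegative.

Let $Q$ be a cube with face $p$, and let $\mu$ be a direction in $p$. Let $E$ be
the set of the 20 plaquettes containing one of the four $\mu$-bonds of $Q$. Let
$p_1,p_2$ be the faces of $Q$ perpendicular to $\mu$. By (RP) in direction $\mu$,
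we get a lower bound by keeping only the term $2x\chi$ on the three other faces of
$Q$ in $E$, and only the term 1 on the plaquettes of $E$ outside $Q$. Integrating
the four $\mu$-bonds gives a factor $2^{-4}$, so the derivative is at least
\[
x^3\int\chi(U_{p_1})\chi(U_{p_2})\prod_{p'\notin E}f_\alpha(U_{p'})\,dU .
\]
The set $E$ is symmetric under a reflection which bisects $p_1$ and $p_2$. The
function $\chi f_\alpha$ has nonnegative coefficients and constant term $2x$. By
(RP) again, the last expression is at least
\[
4x^5\int\prod_{p'\notin E\cup\{p_1,p_2\}}f_\alpha(U_{p'})\,dU
\ \ge\ 4x^5\|f_\alpha\|_\infty^{-22}Z .
\]
Multiply by $c_{1/2}(m)/Z$ and sum over $p$.
\end{proof}

Since $f_\alpha>0$ for small $\alpha$, monotonicity gives, for every $\alpha>0$
and every $r$,
\begin{equation}\label{ext}
\inf_L\ \Phi_m(\alpha)/|\Lambda_m|>0 .
\end{equation}

\begin{lem}\label{ratio}
Put $\sigma_0=\log[f^{(0)}(1)^9/c_{1/2}(0)]>0$. There is an absolute constant
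$C_*\ge1$ such that
\begin{equation}\label{small}
C_*\alpha\|c(n)\|\le e^{-q^n\sigma_0-1}\quad\Longrightarrow\quad R<R_n(\alpha).
\end{equation}
\end{lem}

\begin{proof}
We first bound $1-R$ from below; a bound of this kind also follows from the
inequality of \cite{TY}. Let $\Sigma$ be a $(12)$-plane of $\Lambda_0$. Scale down
to zero the nontrivial coefficients of the $8L^2$ plaquettes outside $\Sigma$
which share a bond with it. All of them contain direction 1 or 2, and the
couplings remain symmetric under reflections in these directions. By (RP),
$Z-Z^-$ does not increase.

At the end $\Sigma$ is decoupled. Its partition functions are
$Z_\Sigma=\sum_jc_j(0)^{L^2}$ and
$Z_\Sigma^-=\sum_j(-1)^{2j}c_j(0)^{L^2}\ge0$. Those of the remaining plaquettes
satisfy $Z'^-\le Z'$. Thus
\[
Z-Z^-\ge(Z_\Sigma-Z^-_\Sigma)Z'\ge2c_{1/2}(0)^{L^2}Z' .
\]
Since $Z\le f^{(0)}(1)^{9L^2}Z'$, we obtain $1-R\ge2e^{-\sigma_0L^2}$.

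On $\Lambda_n$ we use the strong coupling cluster expansion \cite{seiler,KP}. For
a suitable $C_*$ and $C_*\|c\|\le1$, both $\log Z$ and $\log Z^-$ are convergent
sums over clusters of connected plaquette sets. The clusters of size at least $k$
through a given plaquette contribute at most $(C_*\|c\|)^k$ in absolute value. A
set of fewer than $\ell^2$ plaquettes misses some translate of $V$, so its weight
is unaffected by the twist. Only clusters of size at least $\ell^2$ which meet $V$
can therefore contribute to the difference. As $|V|=\ell^2$ and $L^2=q^n\ell^2$,
\[
1-R_n(\alpha)\le2\ell^2\big(C_*\alpha\|c(n)\|\big)^{\ell^2}
\le2\ell^2e^{-\ell^2}e^{-\sigma_0L^2}<1-R. \qedhere
\]
\end{proof}

\subsection{Problem 1}

The upper bound used in \cite{tomb} is
$Z_{\Lambda_{m-1}}\le F_0(m)^{|\Lambda_m|}Z_{\Lambda_m}$. The next lemma shows
that it remains true, with room to spare, when the coarse partition function is
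omitted.

\begin{lem}\label{holder}
If $f^{(m-1)}\ge0$, then $\Phi_{m-1}(1)\le\frac56B_m$.
\end{lem}

\begin{proof}
Write $f=f^{(m-1)}$, and let $l\ge4$ be the side of $\Lambda_{m-1}$. Let
$E_{\mu,k}$ be the set of plaquettes which contain direction $\mu$ and do not lie
in the layer $k\le x_\mu\le k+1$. Under the product Haar measure the $U_p$,
$p\in E_{\mu,k}$, are independent and Haar distributed. To see this, integrate the
bonds perpendicular to $\mu$ one hyperplane at a time, starting next to the
omitted layer.

There are $4l$ such sets, and each plaquette belongs to $2(l-1)$ of them.
H\"older's inequality with $4l$ equal exponents gives
\[
Z\le\|f\|_{2l/(l-1)}^{|\Lambda_{m-1}|}\le\|f\|_{8/3}^{|\Lambda_{m-1}|}.
\]
Since $\|f\|_1=1$ and $q\ge4$, interpolation of norms yields
\[
\log\|f\|_{8/3}\le\frac{1-3/8}{1-1/q}\log\|f\|_q\le\tfrac56\log\|f\|_q .
\]
Finally, $B_m=q^2|\Lambda_m|\log\|f\|_q=|\Lambda_{m-1}|\log\|f\|_q$.
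\end{proof}

\begin{lem}\label{matching}
Fix $t_1,\dots,t_k>0$ and $0<a'<a\le1$. Suppose that for $m\le k$ and all large
$L$ the root $\alpha_m$ exists and is at most $a'$, and that
$1+a(f^{(m)}-1)>0$. Then the conclusions of Theorem \ref{T1}(2) hold for
$m\le k$.
\end{lem}

\begin{proof}
By \eqref{ext}, $P_0/|\Lambda_0|$ is bounded below. If $P_{m-1}/|\Lambda_0|$ is
bounded below, then \eqref{int} and \eqref{triv} bound $\alpha_m$ from below, and
\eqref{ext} then bounds $P_m/|\Lambda_0|$ from below. Thus all $\alpha_m$ lie in a
compact subset of $(0,a)$ independent of $L$.

Near $\alpha_m$, Lemma \ref{der} gives $\Phi_m'\ge{\rm const}\,L^4$. Also
$|\Phi_m^++\Delta-\Phi_m|\le\log2$. Hence there is an
$\alpha_m^+=\alpha_m+O(L^{-4})$ with $\Phi_m^+(\alpha_m^+)=P_m-\Delta$. Define
$t_m^+$ by \eqref{match}; then $t_m^+=t_m+O(L^{-4})$. By induction
$P^+_{m-1}=P_{m-1}-\Delta$, so $\alpha_m^+$ solves the second equation in
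\eqref{int} at $t=t_m^+$.

Finally,
$\alpha_m'=-\partial_th/(\partial_\alpha h+\Phi_m'/B_m)$ is bounded below by the
upper bound in Lemma \ref{der}. The same applies to $\alpha_m^{+\prime}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
All $f^{(m)}$ are positive. By induction, monotonicity and Lemma \ref{holder},
$0<P_{m-1}\le\Phi_{m-1}(1)\le\frac56B_m$. So $\alpha_m(t)$ exists and
$h(\alpha_m(t),t)\le5/6$. Since $\log(6/5)>1/6$, this means
$\alpha_m(t)<6t/(1+6t)$. Part (2) is Lemma \ref{matching} with $a=1$.
\end{proof}

\subsection{Problems 2 and 3}

The counterexample rests on the fact that $P_m$ can only decrease with $m$. Once
it is small, all later coarse lattices are confined to very strong coupling.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\hat\alpha\in(0,1/2]$ so that
$C_*\hat\alpha\|c(m)\|\le e^{-q^n\sigma_0-1}$ for $1\le m\le n$. By \eqref{ext}
there is an $\eta>0$, independent of $L$, with
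$\Phi_m(\hat\alpha)>\eta|\Lambda_0|$ for these $m$. Put
$\tau=\eta/(6\|c(1)\|)$.

Since $f^{(0)}>0$, Lemma \ref{holder} applies at the first step for every $r$, and
gives $\alpha_1<6t_1$ as above. By \eqref{triv}, $P_1\le\eta|\Lambda_0|$, and so
$\alpha_1<\hat\alpha$. Now let $m\ge2$ and suppose that
$0<P_{m-1}\le\eta|\Lambda_0|$. For every $t>0$ the left side of the first equation
in \eqref{int} exceeds $P_{m-1}$ at $\hat\alpha$. Hence $\alpha_m(t)$ exists,
$\alpha_m(t)<\hat\alpha$, and $0<P_m<P_{m-1}$. This carries the induction up to
$m=n$. Lemma \ref{matching}, with $a'=\hat\alpha$ and $a=3\hat\alpha/2$, proves
part (1).

By \eqref{small}, $R<R_n(\alpha)$ on $[0,\hat\alpha]$. Put
\[
D(\alpha)=\Phi_n(\alpha)-\Phi_n^+(\alpha)=-\log\frac{1+R_n(\alpha)}2 .
\]
Since $\Delta=-\log[(1+R)/2]$, we have $d:=\min_{[0,\hat\alpha]}(\Delta-D)>0$. At
$\alpha=\alpha_n(t)$ the left side of the second equation in \eqref{int} equals
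\[
P_{n-1}-D(\alpha)>P_{n-1}-\Delta=P_{n-1}^+>0 .
\]
Its root therefore lies in $(0,\alpha_n(t))$. This proves (2).

For (3), use \eqref{int} to eliminate $h$ from $\Psi$:
\begin{align*}
B_n\Psi(\lambda,t)&=\Delta-D(\alpha_n(t))
-(1-\lambda)\big[\Phi_n^+(\alpha_n(t))-\Phi_n^+(\alpha_n^+(t_I))\big]\\
&\ge d-(1-\lambda)P_{n-1}.\qedhere
\end{align*}
\end{proof}

\subsection{The origin of the failure}

By Theorem \ref{T1}, the two-sided bounds and the matching construction are valid
for every positive integer $r$. But if $r$ is large, depending on $\beta$, then
\begin{equation}\label{larger}
R<R_n(\alpha)\qquad\mbox{for all $n\ge1$, all $\ell$ and all $\alpha\in[0,1]$},
\end{equation}
so that no choice of the $t_m$ gives a $t_*$.

To prove \eqref{larger}, note that $\|c(1)\|\to0$ as $r\to\infty$ by dominated
convergence. If $q\|c(m)\|\le1$, then \eqref{rec} gives
\[
\|c(m+1)\|\le\big((1+\|c(m)\|)^q-1\big)^q\le(2q\|c(m)\|)^q .
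\]
Enlarging $C_*$ to be at least $(2q)^2$, we get
$C_*\|c(m+1)\|\le(C_*\|c(m)\|)^q$. Choose $r$ with
$C_*\|c(1)\|\le e^{-q\sigma_0-1}$. Then \eqref{small} applies for every $n$.

Thus the bounds on $Z$ and $Z^+$ are compatible with coarse coefficients which
are too small to reproduce the vortex free energy. The freedom to choose the
coarse coefficients in the matching step was observed in \cite{Kana}.

\section{The flow for $r<1$}

Here $2\le s\le q$. We treat $SU(N)$ and $U(1)$ first, with $\kappa=0$ for $U(1)$,
and return to $U(N)$ in Section 4.3. Constants $C,c$ and all error terms are
uniform in $r$.

\subsection{One step near the heat kernel}

Let $\nu=\dim G$, and equip the Lie algebra with the norm
$|X|^2=-N^{-1}{\rm tr}X^2$. Let $\Omega_j$ be the eigenvalue of minus the
Laplacian on $\chi_j$, and put
\[
K_u=\sum_jd_je^{-\Omega_j/2u}\chi_j,\qquad \dot K_u=u\,\partial_uK_u .
\]
Throughout, $u$ is large. We use the classical formula for this heat kernel (see
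\cite{maher}). On a fixed small ball $|X|<\varrho$,
\begin{equation}\label{heat}
K_u(e^X)=A_u\Theta(X)^{-1}e^{-u|X|^2/2}+O(e^{-cu}),
\end{equation}
and $K_u=O(e^{-cu})$ elsewhere. Here
$A_u={\rm vol}(G)(u/2\pi)^{\nu/2}e^{{\rm const}/u}$, and $\Theta^2$ is the Jacobian
of the exponential map. The main term solves the heat equation exactly, and by
Duhamel's formula \eqref{heat} may be differentiated in $u$.

For $U(1)$ we have $\Theta=1$. For $SU(N)$ and $X={\rm diag}(i\theta_k)$,
\begin{equation}\label{jac}
\Theta(X)=\prod_{k<l}\frac{\sin\frac12(\theta_k-\theta_l)}{\frac12(\theta_k-\theta_l)},
\qquad-\log\Theta(X)=\frac{N^2|X|^2}{24}+O(|X|^4).
\end{equation}
We call a function \emph{localized} if its modulus is at most
$Cu^{\nu/2}e^{-cu\,{\rm dist}(U,1)^2}$. Both $K_u$ and $\dot K_u$ are localized.

Let $\cX$ be the space of continuous real class functions with $v(U^{-1})=v(U)$.
Their coefficients $\hat v_j=\int v\overline{\chi_j}/d_j$ are real. We use the
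norms
\[
\|v\|_u=u^{-\nu/2}\|v\|_\infty+u^{-\nu/4}\|v\|_2,\qquad
|w|_u=\|w\|_1+u^{-\nu/4}\|w\|_2 .
\]
The functions $K_u$, $\dot K_u$ and $u\partial_u\dot K_u$ are bounded in
$\|\cdot\|_u$. Let $Sw$ be the function with coefficients $|\hat w_j|^s$, and
define
\[
M_u=\int K_u^q\asymp u^{(q-1)\nu/2},\qquad T_uf=S(f^q/M_u),\qquad
\varphi(u)=\frac{u-\kappa}{r}.
\]
The map $T_u$ sends positive multiples of $f^{(n)}$ to positive multiples of
$f^{(n+1)}$. Put $e(u)=u^{-2}$ for $SU(N)$, and $e(u)=e^{-cu}$ for $U(1)$.

\begin{lem}\label{one}
On bounded subsets of $(\cX,\|\cdot\|_u)$, the map $T_u$ has a bounded and
Lipschitz derivative, uniformly in $u$. Moreover, with errors measured in
$\|\cdot\|_u$,
\begin{align}
T_uK_u&=K_{\varphi(u)}+O(e(u)),\label{TK}\\
DT_u(K_u)\dot K_u&=\frac{u}{r\varphi(u)}\dot K_{\varphi(u)}
+O(1)\,K_{\varphi(u)}+O(e(u)).\label{TKdot}
\end{align}
\end{lem}

\begin{proof}
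H\"older's inequality gives $|v_1\cdots v_q|_u\le CM_u\prod_i\|v_i\|_u$. If
$|\hat v_j|\le|\hat w_j||\hat w'_j|$ for all $j$, then Parseval's identity and
$|\hat w_j|\le\|w\|_1$ give $\|v\|_u\le|w|_u|w'|_u$. The function $z\mapsto|z|^s$
has a Lipschitz derivative on bounded sets, uniformly for $2\le s\le q$. These
three facts prove the first assertion.

Put $\hat u=q(u-\kappa)$. For $SU(N)$ this equals $qu-(q-1)N^2/12$, so by
\eqref{jac}
\[
\Theta^{-q}e^{-qu|X|^2/2}=\Theta^{-1}e^{-\hat u|X|^2/2}\big(1+O(|X|^4)\big).
\]
The last factor does not depend on $u$, and for $U(1)$ it is absent. Hence
\begin{equation}\label{power}
K_u^q/M_u=K_{\hat u}+E_u,\qquad|E_u|_u+|u\partial_uE_u|_u\le Ce(u).
\end{equation}
Since $SK_{\hat u}=K_{\varphi(u)}$, we obtain \eqref{TK}, and its error remains
$O(e(u))$ after applying $u\partial_u$. The map $T_u$ depends on $u$ only through
the factor $M_u^{-s}$, and $u\partial_u\log M_u=O(1)$. Differentiating \eqref{TK}
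therefore gives \eqref{TKdot}.
\end{proof}

\subsection{Contraction}

For an integer $m$ put $\cT_u=T_{\varphi^{m-1}(u)}\circ\dots\circ T_u$ and
$\bar u=\varphi^m(u)$.

\begin{lem}\label{contr}
There is an $m$ such that, for all large $u$ and all $v\in\cX$,
\[
D\cT_u(K_u)v=aK_{\bar u}+a'\dot K_{\bar u}+w,\qquad
|a|+|a'|\le C\|v\|_u,\quad\|w\|_{\bar u}\le\tfrac18\|v\|_u .
\]
\end{lem}

\begin{proof}
Let $\|v\|_u=1$. By Lemma \ref{one} and \eqref{power}, $D\cT_u(K_u)$ differs by
$O(e(u))$ in operator norm from the product of $m$ operators
\[
L_uv=sq\,K_{\hat u/(s-1)}*(K_u^{q-1}v/M_u),
\]
taken at $u,\dots,\varphi^{m-1}(u)$. Since $|L_uv|\le CK_{\hat u/(s-1)}*K_u$, the
function $L_uv$ is localized.

\emph{The flat limit.} Put
$v^{[u]}(x)=v(e^{x/\sqrt u})/({\rm vol}(G)u^{\nu/2})$ for $|x|<\varrho\sqrt u$, and
$v^{[u]}=0$ elsewhere. Let $\gamma_\sigma$ be the centered Gaussian density of
variance $\sigma$ on the Lie algebra, and $\gamma=\gamma_1$. As $u\to\infty$,
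$K_u^{[u]}\to\gamma$ and $\dot K_u^{[u]}\to\frac12(\nu-|x|^2)\gamma$ uniformly.
Define a bounded operator on $L^\infty$ by
\[
\cL W(x)=sq\,r^{\nu/2}
\Big[\gamma_{(s-1)/q}*\frac{\gamma^{q-1}W}{\int\gamma^q}\Big](\sqrt r\,x).
\]
Then, uniformly in $v$,
\begin{equation}\label{flat}
\|(L_uv)^{[\varphi(u)]}-\cL v^{[u]}\|_\infty\to0\qquad(u\to\infty).
\end{equation}
Indeed, by localization it suffices to consider bounded $x$, and to restrict the
convolution to points $e^{y/\sqrt u}$ with $y$ bounded. There
\[
e^{x/\sqrt{\varphi(u)}}e^{-y/\sqrt u}=e^{(\sqrt r\,x-y+o(1))/\sqrt u},
\]
and \eqref{heat} gives uniform convergence of the integral kernels.

\emph{Powers of $\cL$.} Let $\rho^2=1/(sq)\le1/8$. Completing the square, we find
\[
\cL(\gamma\psi)(x)=\rho^{-2}\gamma(x)\,\mathbb E\,\psi(\rho x+\xi),
\]
where $\xi$ is a centered Gaussian vector of variance $(1-1/s)/q$. Consequently
\[
\cL^m(\gamma\psi)(x)=\rho^{-2m}\gamma(x)H(\rho^mx),\qquad
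H(y)=\mathbb E\,\psi(y+\xi_m),
\]
where $\xi_m$ has variance $q^{-1}(1-1/s)\sum_{k<m}\rho^{2k}\in[1/(2q),1/q]$.

Take $\psi=v^{[u]}/\gamma$, so that $|\psi(x)|\le Ce^{|x|^2/2}$. We have
$|y+\xi|^2/2\le|y|^2+|\xi|^2$, and the variance is at most $1/4$. Differentiating
the Gaussian density therefore bounds the derivatives of $H$ of order at most four
by $C_0e^{|y|^2}$, with $C_0$ independent of $m$. The function $H$ is even and
Ad-invariant, and every invariant quadratic form is a multiple of $|y|^2$.
Taylor's formula gives
\[
\cL^mv^{[u]}=(a_0+a_1|x|^2)\gamma+w_0,\qquad
|w_0(x)|\le C_0'\,8^{-m}e^{-|x|^2/4},
\]
with $C_0'$ independent of $m$.

Choose $a,a'$ so that $a+\frac12a'(\nu-|x|^2)=a_0+a_1|x|^2$. Iterating
\eqref{flat}, and using localization to pass to the $L^2$ norm and to control the
complement of the ball, we obtain $\|w\|_{\bar u}\le C_0''8^{-m}+o(1)$. Here
$C_0''$ is independent of $m$. Choose first $m$ and then $u$ large.
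\end{proof}

From now on $m$ is fixed. Let $\delta=\|v\|_u$ be small. The two lemmas give
\[
\cT_u(K_u+v)=(1+a)K_{\bar u}+a'\dot K_{\bar u}+w+O(\delta^2+e(u)).
\]
Put $\tilde u=\bar u\,(1+a'/(1+a))$. The right side is then
$(1+a)(K_{\tilde u}+\tilde v)$, with
$\|\tilde v\|_{\tilde u}\le\delta/4+Ce(u)$.

For the initial function we have
${\rm Re\,tr}\,e^X/N=1-|X|^2/2+O(|X|^4)$. Comparison with \eqref{heat} shows that
\begin{equation}\label{start}
A_\beta e^{\beta({\rm Re\,tr}\,U/N-1)}=K_\beta+v_0,\qquad
\|v_0\|_\beta+\|\beta\partial_\beta v_0\|_\beta\le C/\beta .
\end{equation}

Fix a large $u_-$ such that all these estimates hold for $u\ge u_-/2$. For
$\beta\ge u_-$ we can now write $f^{(km)}$ as a positive multiple of
$K_{u_k}+v_k$, where $u_0=\beta$ and, with $\delta_k=\|v_k\|_{u_k}$,
\begin{equation}\label{step}
u_{k+1}=\varphi^m(u_k)\,(1+O(\delta_k)),\qquad
\delta_{k+1}\le\tfrac14\delta_k+Ce(u_k),\qquad\delta_0\le C/\beta .
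\end{equation}
We stop this construction at the first $k$ with $u_k<u_-$. Until then $\delta_k$
stays small. The constants do not increase if $u_-$ is enlarged.

For $n=km+i$ with $0\le i<m$, put $u(n)=\varphi^i(u_k)$ and
$g_n=[f^{(n)}]^q/\int[f^{(n)}]^q$. By Lemma \ref{one} and \eqref{power},
\begin{equation}\label{gn}
|g_n-K_{q(u(n)-\kappa)}|_{u(n)}\le C(\delta_k+e(u_k)).
\end{equation}
If $u_k\to\infty$, then $\delta_k\to0$. In that case all coefficients of $g_n$
tend to 1, and the flow goes to weak coupling.

\subsection{The flow to weak coupling}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
Since $\varphi^m(u)\ge r^{-m}(u-m\kappa)$, \eqref{step} implies
\[
\log(u_{k+1}/u_k)\ge\eps-C(\delta_k+\kappa/u_k).
\]
As long as $u_0,\dots,u_k\ge\beta/2$, we have
$\delta_k\le C(4^{-k}/\beta+e(\beta/2))$. The hypothesis on $\beta$, with a large
enough constant, makes $C(\kappa/\beta+e(\beta/2))$ at most $\eps/2$. Hence
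\[
\log(u_{k+1}/u_k)\ge\eps/2-C4^{-k}/\beta .
\]
By induction $u_k\ge\frac12\beta e^{k\eps/2}$ for all $k$.

For $U(N)$ with $N\ge2$, give the two summands of
$\mathfrak{su}(N)\oplus\mathfrak u(1)$ separate parameters $u^{(1)},u^{(2)}$, with
ratio in $[1/3,3]$. The corresponding $K_u$ is the heat kernel of a bi-invariant
metric from a compact family. So \eqref{heat} holds uniformly, with $u|X|^2$
replaced by $u^{(1)}|X_1|^2+u^{(2)}|X_2|^2$. We use $u^{(1)}$ in the norms and in
$e(u)=u^{-2}$. Since $\Theta$ depends only on $X_1$, the map $\varphi$ acts
componentwise, with constants $\kappa$ and 0.

In Lemma \ref{contr} we rescale each summand by its own parameter, which leads to
the same operator $\cL$. There are now two invariant quadratic forms, and they are
absorbed by the two derivatives $u^{(i)}\partial K_u/\partial u^{(i)}$. Thus
\eqref{step} and the growth estimate hold for both components, as long as their
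ratio stays in $[1/2,2]$. It does stay there, because it starts at 1 and its
logarithm changes in total by at most
$C\sum_k(\delta_k+1/u_k)\le C'/(\beta\eps)$, which is small.
\end{proof}

\subsection{The flow to strong coupling}

From here on $G=SU(N)$ and $\eps$ is small. In particular $s\ge3$. We use the
theorem of M\"uller and Schiemann \cite{MS}, which is also stated in \cite{Kana}:
\emph{for $r=1$ and a compact connected Lie group, the normalized iterates of any
strictly positive $C^2$ class function converge uniformly to 1.} Write $g^-$ for
the negative part of a function $g$.

\begin{lem}\label{strong}
For every $M$ there is an $\eps_M>0$ with the following property. Let
$\eps\le\eps_M$, and let $g\in\cX$ have nonnegative coefficients, $\int g=1$,
$\|g\|_2\le M$ and $\|g^-\|_1\le\eps_M$. Then the recursion started at $Sg$ flows
to strong coupling.
\end{lem}

\begin{proof}
If $\|c(n)\|$ is small, Parseval's identity and $s\ge2$ give
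$\|c(n+1)\|\le\|g_n-1\|_2^2\le C\|c(n)\|^2$. So a fixed uniform neighborhood of
$f=1$ is attracted to strong coupling, for all $r$.

Suppose the lemma fails along a sequence $g_i$, with $r_i\to1$ and
$\|g_i^-\|_1\to0$. Passing to a subsequence, we may assume that $g_i$ converges
weakly in $L^2$ to some $g\ge0$. All coefficients are at most $M/d_j$, so
\[
\sum_{d_j>D}d_j^2\,\hat g_{i,j}^{\,qr_i}\le M^3/D\qquad(D\ge M).
\]
Only finitely many $j$ have $d_j\le D$. Hence $Sg_i$ converges uniformly to the
convolution power $f=g^{*q}$, which satisfies $f\ge0$ and $f(1)\ge1$.

Weyl's formulas for $d_j$ and $\Omega_j$ give $\Omega_j\le Cd_j^2$. Therefore
$\sum_jd_j^2\Omega_j\hat g_j^{\,q}\le CM^q$, and $f\in C^2$. A step with $r=1$
preserves $C^2$ and replaces the open set $\{f>0\}$ by its $q$-fold group product.
Since $G$ is compact and connected, some iterate is strictly positive.

By the theorem just quoted, a finite number of steps with $r=1$ takes $f$ into the
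interior of the attracting neighborhood. Each step is jointly continuous in $r$
and $f$ in the uniform norm. The same number of steps with $r_i$ therefore takes
$Sg_i$ there for large $i$, a contradiction.
\end{proof}

\begin{lem}\label{exit}
Fix $u_-$. For small $\eps$ the flow goes to strong coupling if $\beta<u_-$, or if
the construction \eqref{step} stops.
\end{lem}

\begin{proof}
In the first case apply Lemma \ref{strong} to $g_0>0$. In the second case let $k$
be the stopping time. Then $u_-/2\le u_k<u_-$, and \eqref{gn} bounds
$\|g_{km}\|_2$ by a constant. It remains to control the negative part.

Put $\eta_n=|g_n^-|_{u(n)}$. By \eqref{gn}, $|g_n|_{u(n)}\le C$. On bounded
intervals of $z\ge0$ we have $|z^s-z^q|\le C\eps z^2$. Hence
\[
\|f^{(n+1)}-g_n^{*q}\|_{u(n)}\le C\eps .
\]
Also $g_n^{*q}\ge-q\,g_n^-*|g_n|^{*(q-1)}$. So the negative part of $f^{(n+1)}$ has
norm at most $C(\eta_n+\eps)$ in $\|\cdot\|_{u(n)}$. By \eqref{gn},
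$f^{(n+1)}=Sg_n$ is close to $K_{u(n+1)}$, so that
$\int[f^{(n+1)}]^q\ge cM_{u(n+1)}$. It follows that
\[
\eta_{n+1}\le C(\eta_n+\eps)^q .
\]
Since $\eta_0=0$, induction gives $\eta_n\le\eps$ for all $n\le km$ when $\eps$ is
small. Now apply Lemma \ref{strong} to $g_{km}$.
\end{proof}

\subsection{The critical coupling}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Let $u_*=\kappa/\eps$, the fixed point of $\varphi$. For large $u_-$ and small
$\eps$, the ratio $u_{k+1}/u_k$ lies in $[1/1.2,\,1.2]$. Put
$x_k=2^{-k}/u_k+u_k^{-2}$; then $x_k\le2.4\,x_{k+1}$. Since $2.4/4<1$, induction in
\eqref{step} gives $\delta_k\le Cx_k$. Therefore
\begin{equation}\label{drift}
\big|u_{k+1}-u_*-r^{-m}(u_k-u_*)\big|\le C_1(2^{-k}+1/u_k).
\end{equation}

\emph{Location.} Take $u_-\ge4C_1/\kappa$, and let $y_k=|u_k-u_*|$. Suppose that
$y_k\ge4C_1/\kappa$ and $u_k\ge u_-$. Since $u_k+y_k\ge u_*$,
\[
u_ky_k\ge\tfrac12u_*\min(u_k,y_k)\ge2C_1/\eps .
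\]
So $C_1/u_k\le\eps y_k/2$, and \eqref{drift} gives
\[
y_{k+1}\ge(1+\eps/2)y_k-C_12^{-k}.
\]
If $y_k>C_2:=4C_1/\kappa+2C_1+1$ at some time, then $u_k-u_*$ keeps its sign from
that time on, and its modulus grows without bound unless the construction stops.
By Lemma \ref{exit} and the remark after \eqref{gn},
\begin{equation}\label{escape}
\begin{array}{l}
u_k>u_*+C_2\mbox{ for some $k$ implies flow to weak coupling,}\\
u_k<u_*-C_2\mbox{ for some $k$ implies flow to strong coupling.}
\end{array}
\end{equation}
Together with the case $\beta<u_-$ of Lemma \ref{exit}, this decides the flow for
all $\beta$ with $|\beta-u_*|>C_2$.

\emph{Dependence on $\beta$.} The function $f^{(km)}$ is $C^1$ in $\beta$ by Lemma
\ref{one}. At a given $\beta$ write $f^{(km)}=\zeta_k(K_{u_k}+v_k)$. We construct a
representation
\[
\partial_\beta f^{(km)}=\zeta_k(\theta_k\dot K_{u_k}+w_k)
+\mbox{a multiple of }f^{(km)},
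\]
with $\theta_k>0$ and $\omega_k:=\|w_k\|_{u_k}/\theta_k$ small. By \eqref{start} we
can begin with $\theta_0=1/\beta$ and $\omega_0\le C/\beta$.

Since $\cT_u$ is homogeneous, multiples of $f^{(km)}$ contribute only multiples of
$f^{((k+1)m)}$. To the other terms we apply
$D\cT_{u_k}(K_{u_k}+v_k)=D\cT_{u_k}(K_{u_k})+O(\delta_k)$. For $\dot K_{u_k}$ we
iterate \eqref{TKdot}, using $DT_u(K_u)K_u=sq\,T_uK_u$. For $w_k$ we use Lemma
\ref{contr}. In the result we substitute
\[
K_{\bar u_k}=K_{u_{k+1}}+v_{k+1}+O(x_k),\qquad
\dot K_{\bar u_k}=\dot K_{u_{k+1}}+O(x_k),
\]
and divide by the factor $1+a=1+O(\delta_k)$. This gives
\[
\theta_{k+1}u_{k+1}=r^{-m}\theta_ku_k\,(1+O(\omega_k+x_k)),\qquad
\omega_{k+1}\le\tfrac14\omega_k+Cx_k .
\]
As for $\delta_k$, we conclude that $\omega_k\le Cx_k$. Hence $\theta_k>0$ and
\begin{equation}\label{theta}
\theta_{k+1}u_{k+1}\ge(1+\eps)(1-Cx_k)\,\theta_ku_k .
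\end{equation}

Consider $I_k(\beta)=\log\big(f^{(km)}(1)/\|f^{(km)}\|_2\big)$, which does not
depend on the normalization. We have $\|K_u\|_2^2=K_{u/2}(1)$, so \eqref{heat} and
the definition of $\|\cdot\|_u$ give
\begin{equation}\label{I}
I_k=\frac\nu4\log u_k+{\rm const}+O(1/u_k),\qquad
\partial_\beta I_k=\theta_k\Big(\frac\nu4+O(1/u_k)\Big)\ge\frac{\nu\theta_k}8 .
\end{equation}

\emph{Uniqueness.} Suppose that $\beta_1<\beta_2$, that the flow from $\beta_1$
does not go to strong coupling, and that the flow from $\beta_2$ does not go to
weak coupling. By \eqref{escape}, $u_k(\beta_1)\ge u_*-C_2$ and
$u_k(\beta_2)\le u_*+C_2$ whenever these are defined. We claim that
\[
u_*/2\le u_k(\beta)\le2u_*\qquad\mbox{for all $k$ and all
$\beta\in[\beta_1,\beta_2]$}.
\]
This is clear for $k=0$. If it holds up to $k$, then
$u_{k+1}(\beta)\ge u_*/2.4>u_-$, so \eqref{I} applies at time $k+1$ on the whole
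interval. Thus $I_{k+1}(\beta_1)\le I_{k+1}(\beta)\le I_{k+1}(\beta_2)$, and the
first formula in \eqref{I} gives $u_{k+1}(\beta)=u_*(1+O(\eps))$. This proves the
claim.

It follows that $x_k\le C(2^{-k}\eps+\eps^2)$. By \eqref{theta},
$\theta_k\to\infty$ uniformly on $[\beta_1,\beta_2]$. The second formula in
\eqref{I} then gives $I_k(\beta_2)-I_k(\beta_1)\to\infty$, while the first shows
that this difference is bounded. So no such pair exists.

Let $\beta_c(r)$ be the infimum of the $\beta$ for which the flow does not go to
strong coupling. Then every larger $\beta$ flows to weak coupling, and
$|\beta_c(r)-u_*|\le C_2$ by \eqref{escape}.
\end{proof}

\section{Discussion}

Problem 1 of \cite{IS2} has a positive answer, and the parameter $r$ is not needed
for it. The failure of the argument lies in Problems 2 and 3. It occurs for
$SU(2)$ at every coupling, including those at which confinement is known. The MK
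upper bound holds even without the coarse partition function (Lemma
\ref{holder}), so it cannot detect how large the coarse coefficients ought to be.

Theorem \ref{T3} proves the prediction of \cite{IS2} for $2/b^2\le r<1$. It also
answers the question of \cite{Kana} for $SU(N)$: the critical line ends at
$(1,\infty)$, and at a given large $\beta$ the flow reaches strong coupling only
for $1-r$ below about $\kappa/\beta$. For $U(1)$, $1-r$ must be exponentially
small in $\beta$. In the range
\[
C\log\frac2{1-r}\le\beta<\frac{\kappa}{1-r}-C
\]
the modified recursion therefore does distinguish the two groups. By Theorem
\ref{T2}, this does not repair the interpolation.

Our formula for $\beta_c$ is asymptotic, with an unspecified bounded correction,
so we draw no conclusion about the value $\beta\approx4.8$ reported in \cite{IS2}
for $r=0.9$. We have not treated $r<2/b^2$, the flow exactly at $\beta_c$, or a
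matching lower bound for the $U(1)$ threshold.

The inequality $R\ge R_n(1)$ for $r=1$, which is what Tomboulis' method aims at,
is neither proved nor disproved here. A heuristic comparison indicates how strong
it is. For $SU(2)$ and $b=2$ we have $\kappa=1/4$, so the flow needs about
$4\beta$ steps to reach strong coupling. The inequality would then bound the
string tension from below by roughly $e^{-8\beta\log2}\approx e^{-5.55\beta}$.
Asymptotic freedom predicts $e^{-6\pi^2\beta/11}\approx e^{-5.38\beta}$. The
inequality may thus be true, but a proof of it would have to capture the expected
exponent to within about three percent.

\end{document}
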